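# A first-moment proof of Jackson's theorem on Liouville Brownian motion and thick points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson proved the sharp lower bound for the Hausdorff dimension of the set of times that a γ-Liouville Brownian motion spends in the α-thick points of the Gaussian free field. We give a short proof for all $\alpha,\gamma\in[0,2)$. It also gives his two-sided local exponent for the Liouville clock. The proof consists of the Cameron–Martin formula, two first-moment estimates and Hölder's inequality.

## 1. Introduction

Let $h$ be a zero-boundary Gaussian free field in a simply connected domain $D\subsetneq\mathbb C$, with circle averages $h_\varepsilon(z)$. Its set of $\alpha$-thick points is
$$\mathcal T_\alpha=\Big\{z\in D:\ \lim_{\varepsilon\downarrow0}\frac{h_\varepsilon(z)}{\log(1/\varepsilon)}=\alpha\Big\}.$$
Let $B$ be an independent planar Brownian motion started in $D$, with exit time $\zeta$. For $\gamma\in[0,2)$ and $t<\zeta$, the Liouville clock is
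$$F_\gamma(t)=\lim_{\varepsilon\downarrow0}\int_0^t e^{\gamma h_\varepsilon(B_s)-\frac{\gamma^2}{2}\operatorname{Var}h_\varepsilon(B_s)}\,ds, \tag{1}$$
where the variance is taken over $h$. Liouville Brownian motion [1, 9] is the process $Z^\gamma=B\circ F_\gamma^{-1}$. Write $\mu_\gamma$ for the measure $dF_\gamma$, and put
$$\beta(\alpha,\gamma)=1-\frac{\alpha\gamma}{2}+\frac{\gamma^2}{4}=1-\frac{\alpha^2}{4}+\frac{(\alpha-\gamma)^2}{4}.$$

**Theorem 1** (Jackson [10, Theorem 1.1]). *Let $\alpha,\gamma\in[0,2)$. Almost surely,*
$$\dim_H\{u: Z^\gamma_u\in\mathcal T_\alpha\}\ \ge\ \frac{1-\alpha^2/4}{1-\alpha\gamma/2+\gamma^2/4}.$$

**Theorem 2** (Jackson [10, Theorem 1.3]). *Let $\alpha,\gamma\in[0,2)$. Almost surely, for $\mu_\alpha$-a.e. $t$,*
$$|F_\gamma(t+r)-F_\gamma(t)|=|r|^{\beta(\alpha,\gamma)+o(1)}\qquad\text{as } r\to0 \text{ from either side.}$$

The numbering refers to the 2014 preprint of [10]. Its introduction misprints the last term of the denominator as $\gamma^2/2$. Theorem 1 is the stronger statement given in its Section 3.4, which matches Berestycki's earlier upper bound [1, Theorem 1.4].

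### Previous proofs

Jackson follows a scheme of Rhodes and Vargas [12, Theorem 4.1]. His proof uses:

- a positive moment of the clock near a logarithmic singularity, obtained from Kahane's convexity inequality and a recursion for an exactly scale-invariant field;
- a negative moment of the clock, imported from [9];
- the domain Markov property, with a chaining estimate for the harmonic part;
- two joint rescalings of the field and the path;
- a Brownian bridge argument, to treat $r<0$ in Theorem 2.

Bertacco [3, Section 5.2] extended Theorem 2 to general log-correlated fields by adapting Jackson's argument. I know of no other proof.

### What is new

The theorems are Jackson's. The contribution here is a proof that needs none of the five ingredients above. The only result on multiplicative chaos that it imports is the $L^1$ convergence in (1), that is, the existence of the clock.

The idea is as follows. By the Cameron–Martin formula, the increment of $F_\gamma$ at a $\mu_\alpha$-typical time behaves like
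$$S_r(a)=\int_t^{t+r}|B_s-B_t|^{-a}\,\mu_\gamma(ds),\qquad a=\alpha\gamma,$$
at a Lebesgue-typical time $t$. A first moment gives the sharp upper bound on $S_r(a)$ for all $a<2+\gamma^2/2$. The lower bound is where negative moments were needed. But it is easy at the single value $a=\gamma^2$, because a measure gives little weight to intervals on which it is itself small. Finally, $\log S_r(a)$ is convex in $a$, and a convex function that lies below a line and touches it at an interior point equals that line.

Several ingredients have precedents.

- Lemma 3 is the standard rooted measure, which goes back to Kahane and Peyrière [11]; see also [5, 8, 13].
- The integrability in Lemma 4 is the analogue for the clock of the Seiberg bound [4].
- Lemma 5 is a one-sided analogue of the local dimension bound for chaos measures [7]. Splitting according to the size of a circle average is a standard device [2, 5].
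- The closest relative of the convexity step is due to Garban, Holden, Sepúlveda and Sun [8, Lemma 3.1]. To prove negative moments, they remove a singularity of order $\gamma^2$ using the integrability of a stronger one and the FKG inequality.

All three lemmas are proved in full below.

## 2. Standard facts

**The path.** Almost surely, for every finite $\tau$:

- **(B1)** $B$ is Hölder continuous on $[0,\tau]$ of every order $\theta<1/2$.
- **(B2)** $\int_0^\tau\!\int_0^\tau|B_s-B_t|^{-c}\,ds\,dt<\infty$ for every $c<2$.
- **(B3)** For a.e. $t$, we have $B_s\ne B_t$ for all $s\neq t$.

Here (B2) holds because $|B_s-B_t|^{-c}$ has mean $C_c|s-t|^{-c/2}$, and (B3) holds because points are polar.

*From now on we fix such a path and a time $\tau\in(0,\zeta)$, so that only $h$ is random.* By Fubini's theorem, and by letting $\tau\uparrow\zeta$ along a sequence, it suffices to prove both theorems on $[0,\tau]$. Put $K=B([0,\tau])$ and fix $0<\varepsilon_0<\min(1,\operatorname{dist}(K,\partial D))$. Constants $C$ may depend on the path and on fixed parameters.

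**The field** (see [5, Section 3.1]). The Green function of $D$ is $G(z,y)=-\log|z-y|+g(z,y)$, where $g$ is continuous and harmonic in each variable. The circle averages of $G^y=G(\cdot,y)$ are
$$G^y_\varepsilon(z)=-\log\max(|z-y|,\varepsilon)+g(z,y).$$
By a *field* we mean a continuous function of $(z,\varepsilon)$, defined for $0<\varepsilon<\operatorname{dist}(z,\partial D)$. We identify $h$ and $h+\alpha G^y$ with the fields of their circle averages.

We have $\operatorname{Var}h_\varepsilon(z)=\log(1/\varepsilon)+g(z,z)$. Also $\operatorname{Cov}(h_\varepsilon(z),h_\eta(y))\to G^y_\varepsilon(z)$ as $\eta\downarrow0$, uniformly in $y\in K$. For fixed $z$, the process $u\mapsto h_{e^{-u}}(z)$ has Brownian increments, so
$$h_\varepsilon(z)=o(\log(1/\varepsilon))\quad\text{almost surely.} \tag{2}$$
For fixed real $\lambda$ and $\kappa$, the Gaussian Laplace transform gives
$$\mathbb E\,e^{-\lambda\,(h_\varepsilon(z)+\kappa G^y_\varepsilon(z))}\le C\varepsilon^{\lambda\kappa-\lambda^2/2}\qquad\text{if } y,z\in K\text{ and } |y-z|\le\varepsilon\le\varepsilon_0. \tag{3}$$

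**The clock.** Let $\gamma\in[0,2)$, and let $\sigma$ be a finite measure on $K$ with $\iint|y-z|^{-c}\sigma(dy)\sigma(dz)<\infty$ for all $c<2$. By [2, Theorem 1.1], $\int e^{\gamma h_\varepsilon-\frac{\gamma^2}{2}\operatorname{Var}h_\varepsilon}\,d\sigma$ converges in $L^1$ as $\varepsilon\downarrow0$. By (B2) this applies to the occupation measure of $B|_{[0,t]}$. So (1) converges in $L^1$ for each $t\le\tau$.

Choose a sequence of radii along which (1) converges almost surely at $\tau$ and at all smaller rational times. The approximating measures on $[0,\tau]$ then converge weakly to $\mu_\gamma$. For any field $f$, let $\mu_\gamma[f]$ be the same weak limit with $f$ in place of $h$ and the variance term unchanged. Set $\mu_\gamma[f]=0$ if there is no limit.

Almost surely $F_\gamma$ is continuous and strictly increasing. This is part of the construction of $Z^\gamma$ [1, 9]. For completeness, the appendix derives it from the $L^1$ convergence.

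## 3. Three lemmas

Fix $\alpha,\gamma\in[0,2)$.

**Lemma 3 (shift).**

*(a) For every measurable $\Phi\ge0$,*
$$\mathbb E\int_0^\tau\Phi(t,h)\,\mu_\alpha(dt)=\mathbb E\int_0^\tau\Phi(t,h+\alpha G^{B_t})\,dt.$$

*(b) Almost surely, for a.e. $t$,*
$$\mu_\gamma[h+\alpha G^{B_t}](ds)=e^{\alpha\gamma G(B_s,B_t)}\mu_\gamma(ds).$$

*Proof.* (a) Both sides define finite measures. It therefore suffices to take $\Phi(t,h)=\mathbf 1_{[0,u]}(t)\varphi(h)$, where $\varphi$ is a bounded continuous function of finitely many circle averages. The Cameron–Martin formula gives
$$\mathbb E\Big[\varphi(h)\,e^{\alpha h_\eta(B_t)-\frac{\alpha^2}{2}\operatorname{Var}h_\eta(B_t)}\Big]=\mathbb E\,\varphi\big(h+\alpha\operatorname{Cov}(h,h_\eta(B_t))\big).$$
Integrate over $t\in[0,u]$ and let $\eta\downarrow0$, using $L^1$ convergence on the left and bounded convergence on the right.

(b) Almost surely the limit defining $\mu_\gamma[h]$ exists and has no atoms. By (a), the same holds for $h+\alpha G^{B_t}$ for a.e. $t$. Take such a $t$ satisfying (B3), and a continuous test function on $[0,\tau]$ that vanishes near $t$. On its support, $G^{B_t}_\varepsilon(B_s)$ equals the continuous function $G(B_s,B_t)$ for all small $\varepsilon$. So the two measures in (b) give the test function the same integral. Neither charges $\{t\}$, so they are equal. ∎

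For $t\in(0,\tau)$ and small $r$ of either sign, let $J_r$ be the interval between $t$ and $t+r$. Suppressing $t$ from the notation, put
$$\rho_s=|B_s-B_t|,\qquad S_r(a)=\int_{J_r}\rho_s^{-a}\,\mu_\gamma(ds).$$
Since $g$ is bounded on $K\times K$, the shifted measure in (b) gives $J_r$ a mass within constant factors of $S_r(\alpha\gamma)$. So Lemma 3 yields the following, for any exponent $q$.

> **Transfer principle.** The bound $\mu_\gamma(J_r)\le|r|^{q+o(1)}$ holds almost surely for $\mu_\alpha$-a.e. $t$ if and only if $S_r(\alpha\gamma)\le|r|^{q+o(1)}$ holds almost surely for Lebesgue-a.e. $t$. The same is true with $\ge$ in both places.

Set
$$c_*=2+\frac{\gamma^2}{2},\qquad \ell(a)=\frac{c_*-a}{2}.$$
Then $\ell(\alpha\gamma)=\beta(\alpha,\gamma)>0$ and $\ell(\gamma^2)=1-\gamma^2/4>0$. In particular, $\alpha\gamma<c_*$ and $\gamma^2<c_*$.

**Lemma 4 (upper bound for every exponent).** *Almost surely, for Lebesgue-a.e. $t$ and every real $a<c_*$,*
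$$S_r(a)\le|r|^{\ell(a)+o(1)}.$$

*Proof.* Fix $t$ such that $\rho_s>0$ for $s\ne t$ and $\int_0^\tau\rho_s^{-c}ds<\infty$ for all $c<2$. By (B2) and (B3), a.e. $t$ qualifies. Let $J$ be a punctured neighbourhood of $t$ on which $\rho_s\le\varepsilon_0$.

Apply Lemma 3(a) to $\mu_\gamma(ds)$, and then (3) with $z=B_t$, $y=B_s$, $\varepsilon=\rho_s$ and $\lambda=\kappa=\gamma$. For every $c<c_*$ this gives
$$\mathbb E\int_J\rho_s^{-c}\,e^{-\gamma h_{\rho_s}(B_t)}\,\mu_\gamma(ds)\le C\int_J\rho_s^{-c+\gamma^2/2}\,ds<\infty.$$
By (2), almost surely $e^{-\gamma h_\rho(B_t)}=\rho^{o(1)}$ as $\rho\downarrow0$. Taking a sequence $c\uparrow c_*$, we conclude that almost surely
$$\int_J\rho_s^{-c}\,\mu_\gamma(ds)<\infty\qquad\text{for all }c<c_*.$$
For $a<c<c_*$, $0<\theta<1/2$ and small $r$, (B1) now gives
$$S_r(a)\le C|r|^{\theta(c-a)}\int_J\rho_s^{-c}\,\mu_\gamma(ds).$$
Let $c\uparrow c_*$ and $\theta\uparrow1/2$. Fubini's theorem exchanges "for a.e. $t$" and "almost surely". ∎

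**Lemma 5 (lower bound when $\alpha=\gamma$).** *Almost surely, for $\mu_\gamma$-a.e. $t$,*
$$\mu_\gamma(J_r)\ge|r|^{1-\gamma^2/4+o(1)}.$$

*Proof.* Fix $\theta\in(0,1/2)$ and $\delta\in(0,1)$. Cut $[0,\tau]$ into $2^n$ intervals $I$ of length $r_n=2^{-n}\tau$, and put
$$\varepsilon=r_n^{\theta},\qquad x=r_n\,\varepsilon^{3\delta-\gamma^2/2}.$$
By (B1), for large $n$ we have $\operatorname{diam}B(I)\le\varepsilon\le\varepsilon_0$ for every $I$.

Call $t\in I$ *$n$-bad* if one of the two pieces into which it cuts $I$ has $\mu_\gamma$-mass less than $x$. Since $\mu_\gamma$ has no atoms, the $n$-bad points of $I$ have mass at most $\min(2x,\mu_\gamma(I))$.

Pick $z\in B(I)$ and let $W=\varepsilon^{\gamma-\delta}e^{h_\varepsilon(z)}$. Considering the cases $W\ge1$ and $W<1$, we see that
$$\min(2x,\mu_\gamma(I))\le 2xW^\gamma+W^{-\delta}\mu_\gamma(I).$$
By (3) with $\lambda=-\gamma$ and $\kappa=0$,
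$$x\,\mathbb E W^\gamma\le Cx\,\varepsilon^{\gamma(\gamma-\delta)-\gamma^2/2}=Cr_n\,\varepsilon^{(3-\gamma)\delta}.$$
By Lemma 3(a), and (3) with $\lambda=\delta$ and $\kappa=\gamma$,
$$\mathbb E\big[W^{-\delta}\mu_\gamma(I)\big]\le Cr_n\,\varepsilon^{-\delta(\gamma-\delta)+\delta\gamma-\delta^2/2}=Cr_n\,\varepsilon^{\delta^2/2}.$$

Summing over $I$, the expected mass of all $n$-bad points is at most $Cr_n^{\theta\delta^2/2}$. This is summable in $n$. So almost surely, $\mu_\gamma$-a.e. $t$ is $n$-bad for only finitely many $n$. For such $t$, large $n$ and $r_n\le|r|<2r_n$,
$$\mu_\gamma(J_r)\ge x\ge(|r|/2)^{1-\theta\gamma^2/2+3\theta\delta}.$$
Let $\theta\uparrow1/2$ and $\delta\downarrow0$ along a sequence. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Apply the transfer principle with $\alpha=\gamma$ to Lemma 5. Almost surely, for Lebesgue-a.e. $t$,
$$S_r(\gamma^2)\ge|r|^{\ell(\gamma^2)+o(1)}.$$

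Now let $a=\alpha\gamma$. For $p\in(0,1)$, define $b$ by $\gamma^2=pa+(1-p)b$. Since $\gamma^2<c_*$, we can fix $p$ so small that $b<c_*$. Hölder's inequality and Lemma 4 give
$$|r|^{\ell(\gamma^2)+o(1)}\ \le\ S_r(\gamma^2)\ \le\ S_r(a)^p\,S_r(b)^{1-p}\ \le\ S_r(a)^p\,|r|^{(1-p)\ell(b)+o(1)}.$$
Because $\ell$ is affine, $\ell(\gamma^2)-(1-p)\ell(b)=p\,\ell(a)$. Hence $S_r(a)\ge|r|^{\ell(a)+o(1)}$.

Lemma 4 gives the opposite inequality. So almost surely $S_r(\alpha\gamma)=|r|^{\beta(\alpha,\gamma)+o(1)}$ for Lebesgue-a.e. $t$. By the transfer principle, this is Theorem 2. ∎

**Proof of Theorem 1.** For each $t$, (2) shows that $B_t$ is almost surely an $\alpha$-thick point of $h+\alpha G^{B_t}$. So by Lemma 3(a), almost surely $B_t\in\mathcal T_\alpha$ for $\mu_\alpha$-a.e. $t$.

Apply Theorem 2 to the pairs $(\alpha,\alpha)$ and $(\alpha,\gamma)$. Almost surely, for $\mu_\alpha$-a.e. $t$, as $s\to t$,
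$$|F_\alpha(s)-F_\alpha(t)|=|F_\gamma(s)-F_\gamma(t)|^{d+o(1)},\qquad d=\frac{\beta(\alpha,\alpha)}{\beta(\alpha,\gamma)}=\frac{1-\alpha^2/4}{1-\alpha\gamma/2+\gamma^2/4}.$$

Let $\nu$ be the image of $\mu_\alpha$ under the homeomorphism $F_\gamma:[0,\tau]\to[0,F_\gamma(\tau)]$. It is a finite nonzero measure with distribution function $F_\alpha\circ F_\gamma^{-1}$. The two preceding statements say that, for $\nu$-a.e. $u$,
$$Z^\gamma_u\in\mathcal T_\alpha\qquad\text{and}\qquad\nu([u-r,u+r])=r^{d+o(1)}\quad\text{as }r\downarrow0.$$
By the mass distribution principle [6, Proposition 2.3], a Borel set of positive $\nu$-measure on which $\nu$ has local dimension $d$ has Hausdorff dimension at least $d$. This proves Theorem 1. ∎

**Two consequences.** As in [10], combining Theorem 1 with the upper bound of [1, Theorem 1.4] gives equality for $0<\gamma<2$. (For $\alpha=\gamma$ the upper bound is trivial.)

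Also, when $\alpha=\gamma$ the measure $\nu$ is Lebesgue measure. Theorem 2 and (B1) then give $|Z^\gamma_v-Z^\gamma_u|\le|v-u|^{1/(2-\gamma^2/2)+o(1)}$ as $v\to u$, for a.e. $u$. This recovers Jackson's corollary that $Z^\gamma$ has derivative zero almost everywhere when $\gamma>\sqrt2$.

## Appendix. The clock is continuous and strictly increasing

This known fact follows from the $L^1$ convergence in (1). We use Lemma 3(a), whose proof did not rely on it. The case $\gamma=0$ is trivial, so let $\gamma>0$. The circle averages of any $\psi\in C_c^\infty(D)$ converge uniformly to $\psi$. So for every field $f$,
$$\mu_\gamma[f+\psi](ds)=e^{\gamma\psi(B_s)}\mu_\gamma[f](ds). \tag{4}$$

*Strict increase.* Write $h=\sum_k\xi_k\psi_k$, where the $\xi_k$ are independent standard Gaussians and the $\psi_k\in C_c^\infty(D)$ form an orthonormal basis for the Dirichlet inner product. Let $I\subset[0,\tau]$ be an interval with distinct rational endpoints. By (4), $\{\mu_\gamma(I)>0\}$ is a tail event of $(\xi_k)$. Since $\mathbb E\mu_\gamma(I)=|I|>0$, it has probability one.

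*Continuity.* Fix $t$ and let $m=\mu_\gamma[h+\gamma G^{B_t}](\{t\})$, a finite random variable. By (4), adding to $h$ a function $\psi\in C_c^\infty(D)$ with $\psi(B_t)=1$ multiplies $m$ by $e^\gamma$. Points in the plane have zero capacity, so $\psi$ can have arbitrarily small Dirichlet norm. By the Cameron–Martin formula, the laws of $h+\psi$ and $h$ are then arbitrarily close in total variation. Hence $e^\gamma m$ and $m$ have the same law, which forces $m=0$ almost surely. Lemma 3(a) now gives $\mathbb E\int_0^\tau\mu_\gamma(\{t\})\,\mu_\gamma(dt)=0$, so $\mu_\gamma$ has no atoms. ∎
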